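# A short proof that additive codes attain the Griesmer bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurz proved that the Griesmer bound for additive codes is attained whenever the minimum distance is sufficiently large. We give a direct proof. One formula gives an optimal code whose coordinates may have negative multiplicities, and adding constant-weight codes removes the negative signs. For $\mathbb F_q$-linear codes of size $q^r$, the proof shows that every minimum distance $d\ge 3q^{2r}$ is large enough.

## 1. Introduction

Fix a prime power $q$ and integers $r>h\ge1$. Put
$$m=r-h,\qquad [i]=\frac{q^i-1}{q-1}.$$
An *additive $[n,r/h,d]_q^h$ code* is an $r$-dimensional $\mathbb F_q$-subspace of $\mathbb F_{q^h}^{\,n}$ with minimum Hamming distance $d$.

Concatenating such a code with the $h$-dimensional simplex code gives a linear $q$-ary code of length $n[h]$, dimension $r$ and minimum distance $q^{h-1}d$. The classical Griesmer bound [4, 9] therefore gives $n[h]\ge\sum_{j=0}^{r-1}\lceil q^{h-1}d/q^j\rceil$. Equivalently,
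$$
n\ \ge\ d+b(d),\qquad\text{where}\quad b(d)=\left\lceil\frac1{[h]}\sum_{i=1}^{m}\left\lceil\frac d{q^i}\right\rceil\right\rceil. \tag{1}
$$
This is the additive Griesmer bound of Ball, Lavrauw and Popatia [1, Theorem 12].

**Theorem 1.** *For every sufficiently large $d$ there is an additive $[n,r/h,d]_q^h$ code with $n=d+b(d)$. It suffices that*
$$d\ \ge\ d_0:=(q+1)\,q^m\,[m]\,[h]^2,$$
*and $d_0<3q^{2r}$.*

**Previous work.** For $h=1$, attainment for large $d$ is due to Solomon and Stiffler [9]. For general $h$ it is the main result of Kurz [7, Theorem 4 and Corollary 6]. His is the only proof I know of, and the later papers [2, 6] quote the result from him.

Kurz first proves a theorem on partitioning multisets of points into $h$-dimensional subspaces. That proof is an induction on $h$. It uses vector space partitions built from maximum rank distance codes, field reduction, duality, and separate arguments according to the size of $r$ relative to $2h$ and $3h$. He then adjusts the Solomon–Stiffler multisets so that the partition theorem applies. The general threshold sketched in [7, Remark 3] exceeds $q^{r(h+1)}$.

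**What is new.** Section 2 proves Theorem 1 with no partition theorem, no induction and no case distinction on the parameters. It assumes no existence result, not even the one for linear codes. The new ingredient is formula (2), and in particular its correction term $B$. The proof also gives a threshold that is quadratic in the code size, uniformly in $h$. This threshold is not claimed to be sharp, and smaller ones are known for $h=1$ and for various small parameters [7, 9].

Three ideas are borrowed.

- The first sum in (2) is a rearranged Solomon–Stiffler construction in a quotient space.
- Solving a problem with signed multiplicities and then adding a uniform object is a standard method in design theory [3, 10]. It is also used in [7].
- Our uniform objects are Singer orbits, which are well known; see [5, Lemma 1] and [8, Lemma 4.12].

Sections 3 and 4 are not needed for Theorem 1. They recover Kurz's geometric formulation and his partition theorem.

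## 2. Proof of Theorem 1

Regard $V=\mathbb F_{q^r}$ as a vector space over $\mathbb F_q$. An *$i$-space* is an $i$-dimensional subspace of $V$. A *signed system* is a formal integer combination $X=\sum_U x_U\,U$ of $h$-spaces. Its *size*, and its *weight* at a hyperplane $H$, are
$$|X|=\sum_U x_U,\qquad w_H(X)=\sum_{U\not\subseteq H}x_U .$$
Both are linear in $X$. We identify a set of $h$-spaces with the formal sum of its members.

If all $x_U\ge0$, then $X$ is a list $U_1,\dots,U_n$ with $n=|X|$. Identify each dual space $U_j^*$ with $\mathbb F_{q^h}$. The linear map
$$V^*\to\mathbb F_{q^h}^{\,n},\qquad f\mapsto(f|_{U_1},\dots,f|_{U_n})$$
sends each $f\neq0$ to a word of Hamming weight $w_{\ker f}(X)$. If all weights are at least $d\geq 1$, the image is a code of size $q^r$ and minimum distance at least $d$.

It therefore suffices to find **a nonnegative system of size $d+b(d)$ with all weights at least $d$.** By (1), the minimum distance of the resulting code cannot exceed $d$.

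### Step 1. A signed solution for every $d\ge 0$

Fix subspaces $W_{-1}\subset W_0\subset\dots\subset W_m=V$ with $\dim W_i=h+i$. The *level* of a hyperplane $H$ is the least $\ell\in\{-1,\dots,m\}$ such that $W_\ell\not\subseteq H$.

Let $P_i$ be the set of $h$-spaces $U$ with $W_{-1}\subset U\subseteq W_i$, so $P_{-1}$ is empty. Let $Q$ be the set of all $h$-spaces in $W_1$. Put
$$A_i=P_i-qP_{i-1}\quad(0\le i\le m),\qquad B=[h]P_1-Q.$$
These systems have the following sizes and weights.

| system | size | weight at level $-1$ | weight at level $\ell\ge0$ |
|---|---|---|---|
| $P_i$ | $[i+1]$ | $[i+1]$ | $q^i$ if $\ell\le i$, otherwise $0$ |
| $Q$ | $q[h]+1$ | $q[h]$ | $q[h]$ if $\ell\le 1$, otherwise $0$ |
| $A_i$ | $1$ | $1$ | $q^i$ if $\ell=i$, otherwise $0$ |
| $B$ | $[h]-1$ | $[h]$ | $0$ |

For the first row, the members of $P_i$ correspond to the $[i+1]$ one-dimensional subspaces of $W_i/W_{-1}$. A hyperplane contains none of them if $\ell=-1$, exactly $[i]$ if $0\le\ell\le i$, and all of them if $\ell>i$. For the second row, a hyperplane $H$ of level at most $1$ contains exactly one member of $Q$, namely $H\cap W_1$, and every other hyperplane contains them all. The last two rows follow by linearity, using $[i+1]=q[i]+1$.

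Put $b=b(d)$ and $a_i=\lceil d/q^i\rceil$ for $1\le i\le m$. Define $a_0$ by
$$a_0+a_1+\dots+a_m=d+b[h].$$
The definition of $b$ gives $a_0\ge d$. Now set
$$
\boxed{\,X_d=\sum_{i=0}^m a_iA_i-bB.\,} \tag{2}
$$
By the table:

- the size of $X_d$ is $d+b[h]-b([h]-1)=d+b$;
- its weight at level $-1$ is $d+b[h]-b[h]=d$;
- its weight at level $\ell\ge0$ is $q^\ell a_\ell\ge d$.

### Step 2. Removing the negative coefficients

The group $\Gamma=\mathbb F_{q^r}^{\times}/\mathbb F_q^{\times}$ has order $[r]$ and acts on subspaces by multiplication. It permutes the hyperplanes regularly, because they are the sets $\{x:\operatorname{Tr}(\beta x)=0\}$, one for each $\beta\in\Gamma$.

For an $h$-space $U$, its *Singer orbit* is the formal sum $O(U)=\sum_{\alpha\in\Gamma}\alpha U$. This is a nonnegative system of size $[r]$ that contains $U$. We have $\alpha U\subseteq H$ exactly when $U\subseteq\alpha^{-1}H$, and $U$ lies in $[m]$ hyperplanes. Hence every weight of $O(U)$ equals
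$$D:=[r]-[m]=q^m[h].$$

Write $d=e+tD$ with $0\le e<D$. The definition of $b$ gives $b(d)=b(e)+t[m]$. So adding any $t$ Singer orbits to $X_e$ produces a system with all weights at least $e+tD=d$, and with size
$$e+b(e)+t[r]=d+b(d).$$

Let $\nu(e)$ be the sum of the absolute values of the negative coefficients of $X_e$. If $t\ge\nu(e)$, choose the orbits to include $k$ copies of $O(U)$ whenever $U$ has coefficient $-k<0$. The resulting system is nonnegative. Since $e$ takes only finitely many values, this works for all sufficiently large $d$. This proves Kurz's theorem.

### The explicit threshold

Let $a_i$ and $b$ be the coefficients used for $X_e$. Expanding (2) gives
$$X_e=a_mP_m+b(Q-P_1)+\sum_{i=0}^{m-1}(a_i-qa_{i+1})P_i-b([h]-1)P_1 .$$
The first two terms are nonnegative. We have $b\le b(D)=[m]$. Also $qa_{i+1}<e/q^i+q\le a_i+q$, so $a_i-qa_{i+1}\ge-(q-1)$. Therefore
$$
\begin{aligned}
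\nu(e)&\le(q-1)\sum_{i=0}^{m-1}[i+1]+[m]([h]-1)(q+1)\\
&\le q[m]+(q+1)[m]([h]-1)\\
&<(q+1)[m][h].
\end{aligned}
$$
So Step 2 applies whenever $d\ge(q+1)[m][h]D=d_0$. Finally, $[i]<q^i/(q-1)$ gives $d_0<\frac{q+1}{(q-1)^3}\,q^{2r}\le3q^{2r}$. ∎

**Example.** Take $q=h=2$, $r=8$ and $d=22$. Then $b=8$ and $(a_0,\dots,a_6)=(22,11,6,3,2,1,1)$, so
$$X_{22}=P_6-P_5-P_3-25P_1+8Q.$$
Its size is $127-63-15-75+56=30$. Its weights at levels $-1,0,\dots,6$ are $22,22,22,24,24,32,32,64$.

## 3. The geometric formulation

Let $n_q(r,h;s)$ be the largest size of a multiset of subspaces of $V$, each of dimension at most $h$, such that the maximum number of members in a hyperplane is $s$. Kurz's *Griesmer upper bound* for this number is the largest $n$ satisfying
$$\sum_{j=0}^{r-1}\left\lceil \frac{q^{h-1}(n-s)}{q^j}\right\rceil\le n[h].$$
This inequality is equivalent to $b(n-s)\le s$. The following is [7, Theorem 4] with an explicit threshold.

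**Corollary 2.** *If $s\ge(q+1)[m]^2[h]$, then $n_q(r,h;s)$ equals the Griesmer upper bound. It is attained by a multiset whose members all have dimension $h$.*

*Proof.* Let $d$ be the largest integer with $b(d)\le s$, so that the Griesmer upper bound is $s+d$. An admissible multiset of size $n>s$ gives a code of minimum distance $n-s$ as in Section 2, by embedding each $U_j^*$ in $\mathbb F_{q^h}$. Hence $n\le s+d$ by (1).

Conversely, $b(d_0)=(q+1)[m]^2[h]\le s$, so $d\ge d_0$. Take the nonnegative system of size $d+b(d)$ from Section 2 and add $s-b(d)$ arbitrary $h$-spaces. The result has size $s+d$ and minimum weight $d'\ge d$. By (1), $b(d')\le s+d-d'\le s$, so $d'=d$ by the choice of $d$. Thus the maximum number of members in a hyperplane is exactly $s$. ∎

## 4. The partition theorem

Our proof bypasses Kurz's partition theorem [7, Theorem 3], but similar counting proves that theorem too. A *point* is a $1$-space, and $\chi_S$ denotes the characteristic function of the set of points in a subspace $S$.

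**Theorem 3 (Kurz).** *Let $0=S_0\subset S_1\subset\dots\subset S_r=V$ with $\dim S_i=i$. Let $\varepsilon_1,\dots,\varepsilon_{r-1}$ be integers such that $q^{h-i}$ divides $\varepsilon_i$ for $i<h$, and $[\gcd(r,h)]$ divides $\sum_i\varepsilon_i[i]$. Then, for some positive integer $\sigma$, the function*
$$F_\sigma=\sigma\chi_V-\sum_{i=1}^{r-1}\varepsilon_i\chi_{S_i}$$
*is a sum of characteristic functions of $h$-spaces.*

*Proof.* Put $W=S_{h+1}$. Write $\equiv$ for congruence modulo the group generated by the functions $\chi_U$ with $\dim U=h$. Summing $\chi_U$ over the $h$-spaces between $S_i$ and $W$ gives
$$q^{h-i}\chi_{S_i}+[h-i]\chi_W\equiv0\qquad(0\le i<h). \tag{3}$$
Summing over the $h$-spaces between $S_{h-1}$ and $S_i$ gives
$$\chi_{S_i}+q[i-h]\chi_{S_{h-1}}\equiv0\qquad(h\le i\le r). \tag{4}$$
The cases $i=0$ and $i=h-1$ of (3) say that $[h]\chi_W\equiv0$ and $q\chi_{S_{h-1}}\equiv-\chi_W$. So (3) and (4) become
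$$
\begin{aligned}
q^{h-i}\chi_{S_i}&\equiv([h]-[h-i])\chi_W=q^{h-i}[i]\chi_W &&(i<h),\\
\chi_{S_i}&\equiv[i-h]\chi_W\equiv[i]\chi_W &&(i\ge h).
\end{aligned}
$$
Since $q^{h-i}$ divides $\varepsilon_i$ for $i<h$, it follows that
$$F_\sigma\equiv\Big(\sigma[r]-\sum_i\varepsilon_i[i]\Big)\chi_W .$$

As $\gcd([r],[h])=[\gcd(r,h)]$, we can choose $\sigma>0$ so that $[h]$ divides the coefficient on the right. Then $F_\sigma$ is an integer combination of the $\chi_U$. Remove its negative coefficients by adding Singer orbits, as in Step 2. Since $\Gamma$ acts regularly on points, each orbit covers every point exactly $[h]$ times. Adding one therefore only replaces $\sigma$ by $\sigma+[h]$. ∎
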